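\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\done}{\hfill$\triangleleft$}
\newcommand{\kk}{\Bbbk}
\newcommand{\kbar}{\overline{\kk}}
\newcommand{\vbar}{\overline{V}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\height}{ht}

\title[Separating Invariants and Taylor Series]{Separating Invariants, Reflections,\\ and Taylor Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Dufresne says that a finite linear group with a polynomial geometric separating algebra is generated by reflections. We give a short elementary proof, valid over every field, in which the implicit function theorem for formal power series takes the place of Cohen--Macaulay rings and Hartshorne's connectedness theorem. We also prove the companion theorem on complete intersections and bireflections without \'etale coverings.
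\end{abstract}

\maketitle

\section{Introduction}

To tell the orbits of a finite group apart, one seldom needs all of its invariants. Derksen and Kemper \cite{DK} began the study of the subalgebras which suffice, the separating algebras. These can be simpler than the ring of invariants, but Dufresne \cite{Duf} showed that their structure is still constrained by the fixed spaces of the group elements. She works with geometric separating algebras, which separate orbits over the algebraic closure of the base field.

Let $V$ be a finite dimensional representation of a finite group $G$ over an arbitrary field $\kk$. An element of $G$ is a \emph{reflection} if its fixed space has codimension at most 1, and a \emph{bireflection} if its fixed space has codimension at most 2. The purpose of this paper is to give an elementary proof of the main theorem of \cite{Duf}:

\begin{thm}[Dufresne]\label{main}
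Suppose that $\kk[V]^G$ contains a geometric separating algebra isomorphic to a polynomial ring. Then $G$ is generated by reflections.
\end{thm}

The algebra need not be graded, and the characteristic may divide $|G|$. When the algebra is $\kk[V]^G$ itself, this is a theorem of Serre \cite{Ser}. As in \cite{Duf}, one obtains a characterization in the non-modular case:

\begin{cor}\label{iff}
Suppose that $|G|$ is invertible in $\kk$. Then $G$ is generated by reflections exactly when $\kk[V]^G$ contains a polynomial geometric separating algebra.
\end{cor}

The proof in \cite{Duf} takes place in $V\times V$. The union of the graphs of the elements of $G$ underlies a complete intersection, which is Cohen--Macaulay, and so is connected in codimension 1 by a theorem of Hartshorne \cite{Har}. Dufresne and Jeffries \cite{DJ} use Grothendieck's connectedness theorem and local cohomology to obtain more general bounds, which we do not reprove, and Reimers \cite{Rei} extends the connectedness method to non-linear actions. Kemper's survey \cite[Section~3]{Kem} has a self-contained account of Dufresne's theorem.

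Our proof uses no form of connectedness, depth, regular sequences or flatness. Let $H$ be the subgroup generated by the reflections. We expand an $H$-invariant polynomial in a Taylor series about a variable point, using the generators of the separating algebra as coordinates. The Taylor coefficients are rational functions of the point. They have no poles in codimension 1, so they are polynomials. We may therefore move the point to the origin, and there the series is visibly $G$-invariant. Beyond basic field theory, this needs only the Nullstellensatz, unique factorization, and the first properties of dimension.

The idea of using Taylor series in this way comes from Zariski's proof of the purity of the branch locus \cite{Zar}, and its development by Altman and Kleiman \cite{AK}. We use none of their results. In our setting the group supplies explicit equations for the functions to be expanded, and the inseparability permitted by a separating algebra is removed in a few lines (Proposition~\ref{MA}).

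Dufresne also extended to separating algebras a theorem of Gordeev and of Kac and Watanabe \cite{KW}:

\begin{thm}[Dufresne]\label{ci}
Suppose that $\kk[V]^G$ contains a graded geometric separating algebra which is a complete intersection. Then $G$ is generated by bireflections.
\end{thm}

Her proof rests on Grothendieck's purity theorem for complete intersections, and on the invariance of \'etale coverings under finite radicial surjections. We replace these by a comparison of two lengths in positive characteristic. This second argument does use standard facts on depth and sheaf cohomology.

Section~\ref{secsep} recalls the definition of a geometric separating algebra and draws two simple consequences. Section~\ref{secpoly} proves Theorem~\ref{main} and Corollary~\ref{iff}. Section~\ref{secci}, which is not needed for these, proves Theorem~\ref{ci}.

\section{Geometric Separating Algebras}\label{secsep}

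In this section we fix notation and reduce to an algebraically closed field. Let $n=\dim V$, and let $S=\kk[V]=\kk[x_1,\ldots,x_n]$, with the action $(\sigma f)(v)=f(\sigma^{-1}v)$. Let $\kbar$ be an algebraic closure of $\kk$, and put $\vbar=V\otimes_\kk\kbar$.

\begin{defn}[\cite{Duf}]
A subalgebra $A\subset S^G$ is a \emph{geometric separating algebra} if any two points of $\vbar$ which are distinguished by an element of $S^G$ are distinguished by an element of $A$.
\end{defn}

Invariance is a linear condition, so $\kbar[\vbar]^G=S^G\otimes_\kk\kbar$. Hence the hypotheses of Theorems~\ref{main} and~\ref{ci} pass from $A$ to $A\otimes_\kk\kbar$. The dimensions of fixed spaces do not change, and elements acting trivially count as reflections. In proving the two theorems, we may and do assume that \emph{$\kk$ is algebraically closed and $G\subset\mathrm{GL}(V)$}. From now on, $A$ denotes a geometric separating algebra.

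\begin{lem}\label{points}
If two ring homomorphisms $\varphi,\psi$ from $S$ to a field agree on $A$, then they agree on $S^G$.
\end{lem}

\begin{proof}
Let $g\in S^G$. By the Nullstellensatz, a power of $g(x)-g(y)$ lies in the ideal of $\kk[x,y]$ generated by the $f(x)-f(y)$ with $f\in A$. Substitute $\varphi(x_i)$ for $x_i$ and $\psi(x_i)$ for $y_i$.
\end{proof}

For a subgroup $H$ of $G$, one can prescribe the values of an $H$-invariant on finitely many $H$-orbits. Indeed, choose a polynomial $h$ which on each of these orbits is constant, equal to an $|H|$-th root of the desired value, and take $\prod_{\tau\in H}\tau h$. In particular $S^G$, and hence $A$, distinguishes any two $G$-orbits.

Now let $H$ be normal, so that $G/H$ acts on $S^H$. Write $V^\sigma$ for the fixed space of $\sigma$, and put
\[Y=\bigcup_{\sigma\in G\setminus H}V^\sigma .\]
We call $b\in S^H$ \emph{simple at} $v\in V$ if the values $(\sigma b)(v)$, for $\sigma\in G/H$, are pairwise distinct.

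\begin{lem}\label{simple}
For each $v\in V\setminus Y$, some $e\in S^H$ is simple at $v$.
\end{lem}

\begin{proof}
The stabilizer of $v$ lies in $H$, so the orbits $H\sigma^{-1}v$, for $\sigma\in G/H$, are distinct. Choose $e$ with distinct values on them.
\end{proof}

\section{Polynomial Separating Algebras}\label{secpoly}

In this section we prove Theorem~\ref{main} and its corollary, and then illustrate the proof in dimension one. Our tool is the formal implicit function theorem, a case of Hensel's lemma. We write $t=(t_1,\ldots,t_n)$.

\begin{lem}\label{ift}
Let $\OO$ be a commutative ring, let $Q\in\OO[[t]][Z]$, and let $Q_0\in\OO[Z]$ be obtained by setting $t=0$. If $b\in\OO$ is a root of $Q_0$ and $Q_0'(b)$ is a unit, then $Q$ has exactly one root in $\OO[[t]]$ with constant term $b$.
\end{lem}

\begin{proof}
Write the unknown root as $b+b_1+b_2+\cdots$, with $b_j$ homogeneous of degree $j$ in $t$. For $j\geq1$, the degree $j$ part of the equation prescribes $Q_0'(b)b_j$ in terms of $b,b_1,\ldots,b_{j-1}$.
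\end{proof}

Suppose that $A=\kk[f_1,\ldots,f_m]$ with the $f_i$ algebraically independent, so that $m\leq n$. Subtracting constants, we may assume $f_i(0)=0$. The nonempty fibres of $f=(f_1,\ldots,f_m)\colon V\to\kk^m$ are the $G$-orbits. They are finite, so $m=n$.

Let $K\subset L$ be the fraction fields of $A\subset S$. This is a finite extension. Let $M$ be the field of those elements of $L$ which are separable over $K$; it is stable under $G$. In characteristic zero $M=L$, and in characteristic $p$ each element of $L$ has its $p^j$-th power in $M$ for some $j$.

\begin{prop}\label{MA}
We have $M\cap S^G=A$.
\end{prop}

\begin{proof}
Let $g\in M\cap S^G$. By Lemma~\ref{points}, every $K$-embedding of $L$ into its algebraic closure fixes $g$. As $g$ is separable over $K$, it lies in $K$. Thus $w(f)\,g=u(f)$ for coprime polynomials $u,w$ in $n$ variables, with $w\neq0$. If $w$ were not constant, $f$ would map the hypersurface $w(f)=0$, with finite fibres, into the set $u=w=0$, which has smaller dimension. So $w$ is constant and $g\in A$. The other inclusion is clear.
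\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $H$ be the subgroup generated by the reflections in $G$. It is normal, and $Y$ has codimension at least 2 in $V$. Put $B=M\cap S^H$. By Proposition~\ref{MA}, for each $b\in B$ the polynomial
\[P_b(Z)=\prod_{\sigma\in G/H}(Z-\sigma b)\]
has its coefficients in $A$. For each $v\notin Y$, some $e\in B$ is simple at $v$: take the element given by Lemma~\ref{simple} or, in characteristic $p$, a suitable $p^j$-th power of it. Such an $e$ has $|G/H|$ distinct images under $G$. So to prove $G=H$ it suffices to show that $G$ fixes every element of $B$.

\emph{Step 1: Taylor expansion.} Define a $\kk$-algebra homomorphism
\[T\colon A\to A[t]\subset L[[t]],\qquad T(f_i)=f_i+t_i .\]
The constant term of $T(a)$ is $a$, so nonzero elements go to units, and $T$ extends to $K$. Write $M=K(\theta)$, and let $\mu$ be the minimal polynomial of $\theta$. Since $\mu'(\theta)\neq0$, Lemma~\ref{ift} gives a root of $T(\mu)$ with constant term $\theta$; here $T$ is applied to the coefficients. Sending $\theta$ to this root extends $T$ to a homomorphism $M\to L[[t]]$ such that $T(b)$ has constant term $b$ for all $b\in M$.

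\emph{Step 2: $T(B)\subset S[[t]]$.} Fix $v\notin Y$, and let $\OO\subset L$ be the ring of rational functions defined at $v$. Suppose first that $b\in B$ is simple at $v$. Then $P_b'(b)=\prod_{\sigma\neq1}(b-\sigma b)$ is a unit of $\OO$. By Lemma~\ref{ift}, the polynomial $T(P_b)\in A[t][Z]$ has a root in $\OO[[t]]$ with constant term $b$, and it has only one such root in $L[[t]]$. As $T(b)$ is such a root, $T(b)\in\OO[[t]]$.

Now let $b\in B$ be arbitrary, and let $e\in B$ be simple at $v$. Then $b+\lambda e$ is simple at $v$ for all but finitely many $\lambda\in\kk$, and so again $T(b)=T(b+\lambda e)-\lambda T(e)\in\OO[[t]]$.

Thus each coefficient of $T(b)$ is defined at every point outside $Y$. Its denominator, in lowest terms, can vanish only on $Y$. As $Y$ contains no hypersurface, this denominator is constant.

\emph{Step 3: Expansion at the origin.} Since $f_i(0)=0$, there is a $\kk$-algebra homomorphism
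\[\varepsilon\colon S[[t]]\to\kk[[x_1,\ldots,x_n]],\qquad \sum_\alpha s_\alpha t^\alpha\mapsto\sum_\alpha s_\alpha(0)f^\alpha .\]
Its values are power series in the $f_i$, so they are $G$-invariant. Moreover $\varepsilon T(f_i)=\varepsilon(f_i+t_i)=f_i$, so $\varepsilon T$ is the identity on $A$. For $b\in B$, Step~2 allows us to apply $\varepsilon T$ to the equation $P_b(b)=0$, and we get
\[\prod_{\sigma\in G/H}\bigl(\varepsilon T(b)-\sigma b\bigr)=P_b\bigl(\varepsilon T(b)\bigr)=0 .\]
The power series ring is a domain, so $\sigma b=\varepsilon T(b)$ for some $\sigma$. Hence $\sigma b$ is $G$-invariant, and so is $b$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{iff}]
Over any field in which $|G|$ is invertible, a group generated by reflections has a polynomial ring of invariants, by the theorem of Shephard, Todd and Chevalley \cite[Theorem~7.2.1]{Ben}. That ring is a geometric separating algebra. The converse is Theorem~\ref{main}.
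\end{proof}

The following example shows why we expand only elements of $M\cap S^H$.

\begin{eg}
Let $G=\{\pm1\}$ act on a line in characteristic other than 2, and let $A=\kk[x^2]$. Then
\[T(x)=\sqrt{x^2+t}=x+\frac{t}{2x}-\frac{t^2}{8x^3}+\cdots\]
has poles on the fixed space of the reflection $-1$. Passing to $S^H$ removes such poles. Next, let $G$ be trivial, and let $A=\kk[x^p]$ in characteristic $p$. Then $T$ does not extend to $L$, because $x^p+t$ is not a $p$-th power in $L[[t]]$. Passing to $M$ removes this obstruction.\done
\end{eg}

\section{Complete Intersection Separating Algebras}\label{secci}

In this section we prove Theorem~\ref{ci}, with the Frobenius map in the role of Taylor expansion. That $A$ is a complete intersection means that $A\cong R/I$, where $R=\kk[z_1,\ldots,z_m]$ and $I=(r_1,\ldots,r_c)$ with $c=m-\dim A$. Until the last step of the proof, $\kk$ has characteristic $p>0$. We write $F_R^*$ and $F_A^*$ for pullback by the Frobenius maps of $R$ and $A$, and $\ell$ for length. We use three standard facts.

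\begin{enumerate}
\item[(a)] The ring $A$ is Cohen--Macaulay \cite[Proposition~18.13]{Eis}. So if $U\subset\spec A$ is open with complement of codimension at least 3, then $H^0(U,\OO_U)=A$ and $H^1(U,\OO_U)=0$ \cite[Theorem~3.8]{LC}.
\item[(b)] The ring $R/(r_1^p,\ldots,r_c^p)$ has a filtration by ideals with $p^c$ quotients, all isomorphic to $A$, the top one being $R/I$. To see this, filter by the powers of $r_1$, then by those of $r_2$, and so on. At primes containing $I$, each $r_i$ is a nonzerodivisor modulo any powers of the others.
\item[(c)] The Frobenius map of $R$ is flat, so $F_R^*$ is exact and commutes with the cohomology of quasi-coherent sheaves on open subsets of $\spec R$ \cite[Proposition~III.9.3]{AG}. It multiplies the length of a module over $R_\pp$ by $p^{\height\pp}$, since it does so for the residue field of this regular local ring.
\end{enumerate}

The next proposition is a form of purity. The use of Frobenius to prove purity goes back to Kunz (see \cite[Remark~3.4]{CST}), and Dao and Smirnov \cite{DS} use the lengths of local cohomology modules of Frobenius pullbacks for closely related questions on complete intersections.

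\begin{prop}\label{frob}
Suppose that $A$ is a complete intersection, and let $U$ be as in \textup{(a)}. Let $\EE$ be a locally free sheaf of finite rank on $U$, with an isomorphism $\varphi\colon F_A^*\EE\to\EE$. Then $H^0(U,\EE)$ is spanned over $A$ by the sections $\varphi(1\otimes b)$ with $b\in H^0(U,\EE)$.
\end{prop}

\begin{proof}
Put $N=H^1(U,\EE)$. As $U$ is quasi-affine, the dual of $\EE$ has a finite free presentation. Dualizing it gives an exact sequence $0\to\EE\to\OO_U^i\to\OO_U^j$. By (a), $N$ is a quotient of a submodule of $A^j$, so it is finitely generated. It is also a torsion module over the domain $A$, because $N_a=H^1(\spec A_a,\EE)=0$ whenever $\spec A_a\subset U$.

Regard $\EE$ as a sheaf on $U'=\spec R\setminus(\spec A\setminus U)$, and put $\EE'=F_R^*\EE$. This sheaf is locally free over $R/(r_1^p,\ldots,r_c^p)$, and $\EE'/I\EE'=F_A^*\EE\cong\EE$. By (b), it has a filtration with $p^c$ quotients isomorphic to $\EE$, the top one being $\EE'/I\EE'$.

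Suppose $N\neq0$, and let $\pp\subset R$ be a minimal prime of its support. Then $0<\ell(N_\pp)<\infty$, and $\height\pp>c$ since $N$ is torsion. But (c) and the filtration give
\[p^{\height\pp}\,\ell(N_\pp)=\ell\bigl(H^1(U',\EE')_\pp\bigr)\leq p^c\,\ell(N_\pp),\]
which is absurd. So $N=0$, and the filtration gives $H^1(U',I\EE')=0$. Therefore the map $F_R^*H^0(U,\EE)=H^0(U',\EE')\to H^0(U,\EE)$ induced by $\varphi$ is onto.
\end{proof}

We also need a substitute for Proposition~\ref{MA}. It is known, and goes back to van der Kallen; see \cite[Proposition~1.2]{DEK} for the graded case and references. We include a proof.

\begin{prop}\label{power}
If $A$ is finitely generated and $S$ is a finite $A$-module, then there is a power $q$ of $p$ such that $g^q\in A$ for all $g\in S^G$.
\end{prop}

\begin{proof}
As $S^G$ is a finite $A$-module, it suffices to treat a single $g$. The finite $A$-modules $A[g^{p^j}]/A$ form a descending chain, so their supports are eventually constant. Suppose that this eventual support is not empty, and let $\pp$ be a minimal prime of it. The localizations at $\pp$ eventually have finite length, so they stabilize. Thus some $h=g^{p^j}$ satisfies $A_\pp\neq A_\pp[h]=A_\pp[h^p]$.

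It follows that $h$ is a root of a polynomial $Z-u(Z^p)$ over $A_\pp$, whose derivative is 1. Let $\Omega$ be an algebraic closure of the residue field of $A_\pp$. Then $A[h]\otimes_A\Omega$ is a product of copies of $\Omega$, one for each $A$-algebra homomorphism $A[h]\to\Omega$. These homomorphisms extend to $S$ by integrality, so by Lemma~\ref{points} there is at most one. Nakayama's lemma now gives $A_\pp[h]=A_\pp$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ci}]
The only common zero of the homogeneous elements of positive degree in $A$ is the origin. So they generate an ideal of finite codimension in $S$, and induction on the degree shows that $S$ is a finite $A$-module. In particular $\dim A=n$. From here on we use only this finiteness, and not the grading.

Let $H$ be the normal subgroup generated by the bireflections, and let $d=|G/H|$. Then $Y$ has codimension at least 3. So does its image under the finite surjection $V\to\spec A$. Let $U$ be the complement of this image.

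\emph{Step 1: A locally free sheaf.} Take $q$ as in Proposition~\ref{power}, and let $C\subset S$ be the $A$-span of the $b^q$ with $b\in S^H$. We claim that, over $U$, the module $C$ is locally free and the map
\[\varphi\colon F_A^*C\to C,\qquad a\otimes b\mapsto ab^p,\]
is an isomorphism. A closed point of $U$ is the image of some $v\notin Y$. Let $e\in S^H$ be simple at $v$. With $\sigma,\tau$ running over $G/H$, the invariant $\Delta=\prod_{\sigma\neq\tau}(\sigma e-\tau e)$ is nonzero at $v$. For $b\in S^H$, the polynomial
\[\Delta\sum_{\sigma}(\sigma b)\prod_{\tau\neq\sigma}\frac{Z-\tau e}{\sigma e-\tau e}\]
has coefficients in $S^G$, has degree less than $d$, and takes the value $\Delta b$ at $Z=e$. Taking $q$-th powers, we see that $1,e^q,\ldots,e^{q(d-1)}$ span $C[\Delta^{-q}]$ over $A[\Delta^{-q}]$. They form a basis, since $e^q$ has $d$ distinct images under $G$. The same argument with $e^p$ in place of $e$ shows that their $p$-th powers also form a basis. This proves the claim.

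\emph{Step 2: Invariance.} Let $B$ be the module of sections of $C$ over $U$. Its elements are rational functions on $V$ defined outside a set of codimension at least 3, so $C\subset B\subset S$. By Proposition~\ref{frob}, $B$ is spanned over $A$ by $p$-th powers of its own elements. Iterating, we can write any $b\in B$, for any $j$, as $\sum_i a_ib_i^{p^j}$ with $a_i\in A$ and $b_i\in B$. Then for $\sigma\in G$ the polynomial
\[\sigma b-b=\sum_i a_i(\sigma b_i-b_i)^{p^j}\]
vanishes to order at least $p^j$ at the origin. As $j$ is arbitrary, $\sigma b=b$. Taking $b=e^q$ gives $d=1$, which proves the theorem in characteristic $p$.

\emph{Step 3: Characteristic zero.} We reduce modulo a prime. Let $f_i\in A$ be the image of $z_i$. Over any field, the condition $y\in Gx$ is defined by the finitely many products obtained by choosing one coordinate of $y-\sigma x$ for each $\sigma\in G$. By the Nullstellensatz, there are identities placing a power of each such product in the ideal generated by the $f_i(x)-f_i(y)$.

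Choose a finitely generated subring $\Lambda\subset\kk$ over which the following are defined: the matrices of $G$, the $f_i$, the $r_j$, these identities, and an integral equation over $\kk[f_1,\ldots,f_m]$ for each $x_i$. Adjoin the inverses of all nonzero minors of the matrices $\sigma-1$. The map
\[\Lambda[z]/(r_1,\ldots,r_c)\to\Lambda[x],\qquad z_i\mapsto f_i,\]
is finite, and becomes injective over the fraction field of $\Lambda$. After inverting one more nonzero element of $\Lambda$, it is injective, and its cokernel is a free $\Lambda$-module, by generic freeness \cite[Theorem~14.4]{Eis}.

Let $\kappa$ be an algebraic closure of the quotient of $\Lambda$ by a maximal ideal. This quotient is a finite field, and the map remains finite and injective over $\kappa$. Its image therefore has dimension $n=m-c$, and is a complete intersection. The image consists of invariants, and our identities show that it separates the orbits in $\kappa^n$. The ranks of the $\sigma-1$ have not changed, so Steps 1 and 2 show that $G$ is generated by bireflections.
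\end{proof}

We end by noting that codimension 3 is needed in Proposition~\ref{frob}.

\begin{eg}
Let $G=\{\pm1\}$ act on a plane in odd characteristic, and let $A=\kk[x_1^2,x_1x_2,x_2^2]$, a hypersurface. Let $U$ be the complement of its vertex. Where $x_i^2\neq0$, both $1,x_i$ and $1,x_i^p$ are bases of $S$ over $A$. So over $U$ the module $S$ is locally free and $F_A^*S\to S$ is an isomorphism. Yet $x_1$ is not an $A$-linear combination of $p$-th powers.\done
\end{eg}

\end{document}
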